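# Scalar curvature rigidity for products of convex hypersurfaces: a short proof without families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lockman and Zeidler proved a Llarull-type rigidity and splitting theorem for maps to products of strictly convex hypersurfaces and circles. They used Clifford-linear family index theory and an analysis of the resulting parallel spinor. We give a short proof of the full theorem that needs neither. The ordinary Atiyah–Singer theorem shows that an explicit curvature expression cannot be everywhere positive for any metric on the domain. One first-order variation of the metric then gives all the equalities needed for rigidity, including a formula for the Ricci tensor.

## 1. Introduction

As in [LZ], a *closed strictly convex hypersurface* is the smooth boundary of a convex body, with positive principal curvatures. Its Gauss map is a diffeomorphism onto the unit sphere. A smooth map $f$ is *area non-increasing* if $|df(v)\wedge df(w)|\le |v\wedge w|$ for all $v,w$.

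**Theorem** (Lockman–Zeidler [LZ, Theorem A]). *Let $N=N_1\times\dots\times N_k$ be a Riemannian product of closed strictly convex hypersurfaces $N_j\subset\mathbb R^{n_j+1}$ with $n_j\ge2$, and put $n=\sum n_j$. Let $T$ be a Riemannian product of $l\ge0$ circles. Let $(M,g)$ be a closed connected Riemannian spin manifold of dimension $n+l$. Suppose that $f\colon M\to N\times T$ is smooth, area non-increasing and of non-zero degree, and that*
$$\operatorname{scal}_g\ge \operatorname{scal}_{N\times T}\circ f .$$

1. *If $n\ge3$, there are a flat torus $F$, a smooth $1$-Lipschitz map $h\colon F\to T$ of non-zero degree, and an isometry $\Phi\colon M\to N\times F$ with $f=(\mathrm{id}_N\times h)\circ\Phi$.*
2. *If $n=2$, there are $F$ and $h$ as in (1), a Riemannian surface $S$, a diffeomorphism $\phi\colon S\to N$ preserving area density and Gauss curvature, and an isometry $\Phi\colon M\to S\times F$ with $f=(\phi\times h)\circ\Phi$.*
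3. *If $k=n=0$, then $(M,g)$ is a flat torus.*

### Previous results

Llarull [Ll] treated the round sphere. The theorem of Goette and Semmelmann [GS] covers products of even-dimensional factors, and Riedler and Tony [RT] allow additional circle factors. A single odd-dimensional hypersurface was treated with spectral flow by Li, Su and Wang [LSW]. Hao, Shi and Sun [HSS] and Chow [C] treated products of a sphere and a torus in dimensions at most seven. Case (3) goes back to Schoen–Yau [SY] and Gromov–Lawson [GL].

The only proof of the full theorem that I know of is that of [LZ]. It uses a Clifford-linear family index, formulated in KK-theory. Frenck, Schick and Schönlinner [FSS] independently proved a closely related result with the Fredholm family index theorem. They allow a further factor with non-negative curvature operator and non-zero Euler characteristic. They leave out the circle factors, and with them the splitting statement.

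### What is new

The contribution of this paper is the proof. Both [LZ] and [FSS] use families to obtain a twisted harmonic spinor on $M$ itself, and then study the equality case of the Lichnerowicz formula. We show that no such spinor is needed.

We define a function $Q(\gamma)$ on $M$ for *every* metric $\gamma$, whether or not $f$ is area non-increasing for $\gamma$. Spinors are used only to show that $Q(\gamma)$ is never everywhere positive (Section 2). A strict inequality tolerates small errors, so Llarull's device of multiplying by large circles suffices, and no limit has to be taken.

The main new step is Section 3. Since $Q$ depends smoothly on $\gamma$, we can vary the metric freely, without preserving the area hypothesis. A single variation, found by solving a Poisson equation, gives the scalar curvature equality, the area equalities and the Ricci identity together.

| Step | [LZ] | [FSS] | This paper |
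|---|---|---|---|
| Index theory | Clifford-linear families | Fredholm families | Ordinary index theorem |
| Scalar curvature and area equalities | Parallel spinor | Parallel spinor | One variation of $g$ |
| Ricci identity | Clifford computation, in three cases | Not treated | The same variation |
| Splitting off the torus | Bochner, Ehresmann, monodromy | Not treated | Bochner, an explicit covering map |

Several ingredients are borrowed. One large circle for each odd-dimensional factor is used in [HSS] for the target $S^3\times T^m$, and the explicit suspension map below also appears in [FSS]. The curvature terms in $Q$ are those of the Goette–Semmelmann estimate [GS]. The variation is modelled on Bourguignon's argument that a scalar-flat metric is Ricci-flat if the manifold has no metric of positive scalar curvature; see [KW], and [GZ] for a variant. The linear algebra in Section 4 condenses arguments from [LZ] and [FSS]. Deducing the splitting from a Ricci identity follows [RT] and [LZ].

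### Standard facts

Besides Hodge theory and Bochner's formula for $1$-forms, we use the following textbook formulas. We write $c$ for Clifford multiplication. For a decomposable $2$-form $\zeta$, the operator norm of $c(\zeta)$ is $|\zeta|$.

Let $E$ be a Hermitian bundle with metric connection over a closed even-dimensional Riemannian spin manifold $Z$. The twisted Dirac operator satisfies the Lichnerowicz and Atiyah–Singer formulas [LM, II.8 and III.13]:
$$D_E^2=\nabla^*\nabla+\tfrac14\operatorname{scal}+c(R^E),\qquad \operatorname{ind}D_E^+=\int_Z\hat A(TZ)\operatorname{ch}E. \tag{1}$$
Here $c(\zeta\otimes\Omega)=c(\zeta)\otimes\Omega$ for a $2$-form $\zeta$ and $\Omega\in\operatorname{End}E$.

Let $Y=\prod Y_j$ be a product of even-dimensional unit spheres, with complex spinor bundle $\Sigma=\Sigma^+\oplus\Sigma^-$. Then [LM, II.4 and III.11–12]
$$R^\Sigma(v,w)=-\tfrac12\sum_j c(v_j\wedge w_j),\qquad \operatorname{ch}\Sigma^+-\operatorname{ch}\Sigma^-=\pm e(TY), \tag{2}$$
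where $v_j,w_j$ are the components tangent to $Y_j$ and $e$ is the Euler class.

Finally, with $\Delta=\operatorname{div}\operatorname{grad}$, the linearization of scalar curvature is [B, Theorem 1.174]
$$\frac{d}{d\varepsilon}\Big|_{0}\operatorname{scal}_{g+\varepsilon H}=-\Delta\operatorname{tr}H+\operatorname{div}\operatorname{div}H-\langle\operatorname{Ric}_g,H\rangle. \tag{3}$$

## 2. An obstruction valid for all metrics

Assume the hypotheses of the theorem. Put
$$X=N\times T,\qquad d=n+l,\qquad f=(p,q),\qquad s=\operatorname{scal}_X\circ f.$$
If $d\le1$, then $n=0$ and $M$ is a point or a circle, so we assume $d\ge2$. Regard the circles as further convex hypersurfaces $N_{k+1},\dots,N_{k+l}\subset\mathbb R^2$, with $n_j=1$.

Given $x\in M$, choose an orthonormal basis $e_1,\dots,e_d$ of $T_{f(x)}X$ consisting of principal directions of the factors, listed factor by factor. Let $\kappa_a>0$ be the principal curvatures and $(e^a)$ the dual basis. Let $I$ be the set of pairs $a<b$ for which $e_a$ and $e_b$ are tangent to the same factor. For $(a,b)\in I$ put
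$$K_{ab}=\kappa_a\kappa_b>0,\qquad \zeta_{ab}=f^*(e^a\wedge e^b),\qquad \Pi_{ab}=\operatorname{span}(e_a,e_b).$$
The circles contribute no pairs, and the planes $\Pi_{ab}$ span $T_{p(x)}N$.

Let $R$ be the pullback under $f$ of the covariant curvature tensor of $X$. The Gauss equation gives
$$R=\sum_I K_{ab}\,\zeta_{ab}\otimes\zeta_{ab},\qquad s=2\sum_I K_{ab}. \tag{4}$$
For any Riemannian metric $\gamma$ on $M$, let $A_\gamma$ be the contraction $(A_\gamma)_{\alpha\beta}=\gamma^{\lambda\mu}R_{\alpha\lambda\beta\mu}$. Thus
$$A_\gamma(v,v)=\sum_I K_{ab}\,|\iota_v\zeta_{ab}|_\gamma^2,\qquad \operatorname{tr}_\gamma A_\gamma=2\sum_I K_{ab}\,|\zeta_{ab}|_\gamma^2. \tag{5}$$
Define
$$Q(\gamma)=\operatorname{scal}_\gamma-\tfrac12 s-\tfrac12\operatorname{tr}_\gamma A_\gamma=\operatorname{scal}_\gamma-\sum_I K_{ab}\bigl(1+|\zeta_{ab}|_\gamma^2\bigr).$$
The bases $(e_a)$ are chosen only pointwise. The first expression for $Q(\gamma)$ shows that it is a smooth function on $M$ which depends smoothly on $\gamma$.

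**Proposition 1.** *There is no metric $\gamma$ on $M$ with $Q(\gamma)>0$ everywhere.*

*Proof.* **Suspension.** For each $m\ge1$ there is a smooth map $\sigma\colon S^m\times S^1\to S^{m+1}$ of degree $\pm1$ such that every slice $\sigma(\cdot,t)$ is $1$-Lipschitz. To construct it, fix $y_0\in S^m$. Choose a smooth non-decreasing function $\vartheta$ on $[0,2\pi]$ that equals $0,\pi,2\pi$ near $0,\pi,2\pi$ respectively, and set
$$\sigma(y,t)=\begin{cases}(\cos\vartheta(t),\ \sin\vartheta(t)\,y),&0\le t\le\pi,\\ (\cos\vartheta(t),\ \sin\vartheta(t)\,y_0),&\pi\le t\le2\pi.\end{cases}$$
This map is constant near each of $t=0\sim2\pi$ and $t=\pi$, so it is smooth. If $t<\pi$, $\vartheta'(t)>0$ and $y\neq-y_0$, then $(y,t)$ is a regular point and the only preimage of its image. Hence the degree is $\pm1$.

Let $P$ be a torus with one circle coordinate $t_j$ for each $j\le k+l$ with $n_j$ odd. (If there is none, $P$ is a point.) Let $\nu_j$ be the Gauss map of $N_j$. Define $\Psi\colon X\times P\to Y=\prod_j Y_j$ by
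$$\Psi_j(y,t)=\begin{cases}\nu_j(y_j)\in Y_j=S^{n_j},&n_j\text{ even},\\ \sigma(\nu_j(y_j),t_j)\in Y_j=S^{n_j+1},&n_j\text{ odd}.\end{cases}$$
Up to the order of the factors, $\Psi$ is a product of maps of degree $\pm1$. So $\Theta=\Psi\circ(f\times\mathrm{id}_P)\colon M\times P\to Y$ has degree $\pm\deg f$.

**Index.** Let $E=E^+\oplus E^-=\Theta^*\Sigma$, with the pulled-back connection. Give the even-dimensional spin manifold $M\times P$ the metric $\gamma\oplus r^2\sum dt_j^2$, where $r\ge1$. The class $e(TY)$ has top degree and $\chi(Y)=2^{k+l}$, so (1) and (2) give
$$\operatorname{ind}D^+_{E^+}-\operatorname{ind}D^+_{E^-}=\pm\int_{M\times P}\Theta^*e(TY)=\pm2^{k+l}\deg f\ne0 .$$
Hence $\ker D_E\neq0$ for every $r$.

**Curvature.** For fixed $t$, the map $\Psi_t=\Psi(\cdot,t)$ is a product of maps $N_j\to Y_j$, and $|d\Psi_t(e_a)|\le\kappa_a$. For $a<b$ put $\Omega_{ab}=R^\Sigma(d\Psi_te_a,d\Psi_te_b)$. By (2), $\|\Omega_{ab}\|\le\frac12K_{ab}$ if $(a,b)\in I$, and $\Omega_{ab}=0$ otherwise. Therefore
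$$R^E=\sum_I\zeta_{ab}\otimes\Omega_{ab}+R',$$
where $R'$ consists of the components of $R^E$ that contain some $dt_j$. The form $R'$ does not depend on $r$, while $|dt_j|=1/r$. By compactness, $\|c(R')\|\le C/r$ for a constant $C$ independent of $r$.

The scalar curvature of $M\times P$ is $\operatorname{scal}_\gamma$. Since each $\zeta_{ab}$ is decomposable and $2|\zeta_{ab}|\le1+|\zeta_{ab}|^2$, the zeroth-order term in (1) satisfies
$$\tfrac14\operatorname{scal}_\gamma+c(R^E)\ \ge\ \tfrac14\operatorname{scal}_\gamma-\tfrac12\sum_IK_{ab}|\zeta_{ab}|_\gamma-\frac Cr\ \ge\ \tfrac14Q(\gamma)-\frac Cr .$$
If $Q(\gamma)>0$ everywhere, this is positive for large $r$. Then $\ker D_E=0$, a contradiction. $\square$

## 3. One variation gives all the equalities

From now on, norms, traces and adjoints on $M$ refer to $g$, and $A=A_g$.

**Proposition 2.** *We have $\operatorname{Ric}_g=A$, $\operatorname{scal}_g=s$, and $|\zeta_{ab}|=1$ for all $(a,b)\in I$.*

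*Proof.* Since $f$ is area non-increasing, $|\zeta_{ab}|\le1$. By (4), (5) and the scalar curvature hypothesis,
$$\operatorname{tr}A\le s\le\operatorname{scal}_g. \tag{6}$$
Put $B=\operatorname{Ric}_g-A$. Then
$$Q(g)=\tfrac12(\operatorname{scal}_g-s)+\tfrac12\operatorname{tr}B\ \ge\ \tfrac12\operatorname{tr}B\ \ge\ 0. \tag{7}$$

The tensor $R$ does not depend on $\gamma$. So the derivative of $\operatorname{tr}_\gamma A_\gamma=\gamma^{\alpha\beta}\gamma^{\lambda\mu}R_{\alpha\lambda\beta\mu}$ at $g$ in the direction $H$ is $-2\langle A,H\rangle$. With (3), this gives
$$Q'(H):=\frac{d}{d\varepsilon}\Big|_0Q(g+\varepsilon H)=-\Delta\operatorname{tr}H+\operatorname{div}\operatorname{div}H-\langle B,H\rangle .$$
In particular, for every smooth function $u$,
$$Q'(ug)=-(d-1)\Delta u-u\operatorname{tr}B .$$

Suppose that $B\not\equiv0$, and let $\delta>0$ be the mean value of $|B|^2$. By the divergence theorem, $Q'(-B)$ also has mean value $\delta$. Since $M$ is closed and connected, there is a smooth function $u$ with
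$$(d-1)\Delta u=Q'(-B)-\delta .$$
For $H=ug-B$ we obtain $Q'(H)=\delta-u\operatorname{tr}B$. Taylor's formula and (7) now give, for a constant $C'$ and all small $\varepsilon>0$,
$$Q(g+\varepsilon H)\ \ge\ \bigl(\tfrac12-\varepsilon u\bigr)\operatorname{tr}B+\varepsilon\delta-C'\varepsilon^2\ >\ 0\qquad\text{on }M.$$
This contradicts Proposition 1, so $B=0$.

Taking the trace shows that both inequalities in (6) are equalities. Since $K_{ab}>0$ and $|\zeta_{ab}|\le1$, the equality $\operatorname{tr}A=s$ forces $|\zeta_{ab}|=1$ for all $(a,b)\in I$. $\square$

## 4. The splitting

Put $\mathcal V=\ker dp$ and $\mathcal H=\mathcal V^\perp=\operatorname{im}dp^*$.

**Lemma 3.** *The map $p$ is a submersion and $dq|_{\mathcal H}=0$. If $n\ge2$, then $\|dq\|\le1$. If $n\ge3$, then $p$ is a Riemannian submersion.*

*Proof.* There is nothing to prove for $n=0$, so let $n\ge2$. Fix $x\in M$ and consider the non-negative symmetric operator
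$$G=df\,df^*=\begin{pmatrix}dp\,dp^*&dp\,dq^*\\ dq\,dp^*&dq\,dq^*\end{pmatrix}\quad\text{on }T_{p(x)}N\oplus T_{q(x)}T .$$
The area hypothesis says that any two singular values of $df$ have product at most $1$, that is, $\Lambda^2G\le1$. For $(a,b)\in I$, Proposition 2 gives
$$\langle\Lambda^2G(e_a\wedge e_b),e_a\wedge e_b\rangle=|\zeta_{ab}|^2=1.$$
Hence $Ge_a\wedge Ge_b=e_a\wedge e_b$. In other words, $G$ maps $\Pi_{ab}$ onto itself with determinant $1$. These planes span $T_{p(x)}N$, so $G$ maps $T_{p(x)}N$ onto itself. Thus $dp\,dp^*$ is invertible and $dq\,dp^*=0$, which is the first assertion.

Suppose that $\xi$ is an eigenvector of $G$ with eigenvalue greater than $1$. Each $\Pi_{ab}$ contains an eigenvector $\eta$ with eigenvalue at least $1$, and $\Lambda^2G\le1$ forces $\xi\wedge\eta=0$. So
$$\xi\in\bigcap_I\Pi_{ab}\subset T_{p(x)}N .$$
It follows that the block $dq\,dq^*$ has no eigenvalue greater than $1$, so $\|dq\|\le1$.

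If $n\ge3$, then $k\ge2$ or $n_1\ge3$, and in both cases $\bigcap_I\Pi_{ab}=0$. So there is no such $\xi$, and $G\le1$. Since $G$ has determinant $1$ on each $\Pi_{ab}$, it is the identity there. Hence $dp\,dp^*=\mathrm{id}$. $\square$

*Proof of the Theorem.* **Harmonic forms.** By Proposition 2 and (5),
$$\operatorname{Ric}_g(v,v)=\sum_IK_{ab}\,|\iota_v\zeta_{ab}|^2\ge0 .$$
Suppose this vanishes. For each $(a,b)\in I$ the forms $f^*e^a$ and $f^*e^b$ are independent, because $\zeta_{ab}\ne0$. So $\iota_v\zeta_{ab}=0$ implies that both annihilate $v$. Therefore $v\in\mathcal V$.

For a harmonic $1$-form $\omega$, Bochner's formula reads
$$\int_M\bigl(|\nabla\omega|^2+\operatorname{Ric}_g(\omega^\sharp,\omega^\sharp)\bigr)=0 .$$
Thus $\omega^\sharp$ is a parallel section of $\mathcal V$, which has rank $l$ by Lemma 3. In particular $b_1(M)\le l$. On the other hand, $\deg f\ne0$ and Poincaré duality show that $f^*$ is injective on real cohomology, so $b_1(M)\ge l$. Hence $b_1(M)=l$.

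Choose harmonic forms $\omega_1,\dots,\omega_l$ representing a basis of $H^1(M;\mathbb Z)$. The vector fields $\omega_i^\sharp$ form a parallel frame of $\mathcal V$.

**The product structure.** Let $F=\mathbb R^l/\mathbb Z^l$, fix $x_0\in M$, and consider the Albanese map
$$\psi\colon M\to F,\qquad \psi(x)=\Bigl(\int_{x_0}^x\omega_1,\dots,\int_{x_0}^x\omega_l\Bigr).$$
It satisfies $\ker d\psi=\mathcal H$. It is surjective on fundamental groups, because the $\omega_i$ represent an integral basis.

Since $\mathcal V\cap\mathcal H=0$, the map $\Phi=(p,\psi)\colon M\to N\times F$ is a local diffeomorphism of closed connected manifolds, hence a covering. As $N$ is simply connected, $\Phi$ is also surjective on fundamental groups. So $\Phi$ is a diffeomorphism.

Identify $M$ with $N\times F$ by $\Phi$. Then $p$ is the first projection, and $TN=\mathcal H$ is orthogonal to $TF=\mathcal V$. The coordinate vector fields of $F$ form the frame of $\mathcal V$ dual to $(\omega_i)$, so they are parallel. They therefore have constant inner products, and their flows, the translations of $F$, preserve $g$. This means that
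$$g=g_S\oplus g_F$$
for a metric $g_S$ on $N$ and a flat metric $g_F$ on $F$. For $n=0$ this proves case (3).

**The map.** Let $n\ge2$. Since $dq|_{TN}=0$ and $N$ is connected, $f=\mathrm{id}_N\times h$ for a smooth map $h\colon F\to T$. It has degree $\pm\deg f\neq0$, and it is $1$-Lipschitz by Lemma 3.

If $n\ge3$, then $p$ is a Riemannian submersion, so $g_S$ is the given metric on $N$. This proves case (1).

If $n=2$, let $S=(N,g_S)$ and let $\phi\colon S\to N$ be the identity. The form $\zeta_{12}$ is, up to sign, the pullback of the area form of $N$. So $|\zeta_{12}|=1$ says that $\phi$ preserves area density. Since $F$ is flat, $\operatorname{scal}_g=s$ says that $\phi$ preserves Gauss curvature. This proves case (2). $\square$
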